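\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Lemma]{lem}
\declaretheorem[name=Result]{result}

\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}

\title{Approximating Algorithmic Delegates:\\ Tight Bounds for Human-AI Handoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A person who can hand a decision to an AI agent will do so only where she expects the agent to outperform her. Greenwood, Levy, Barocas, Heidari and Kleinberg modeled the design of such a \textit{delegate} when the person and the agent observe different features, and showed that minimizing the team's loss is NP-hard. In this paper, we determine how well the minimum can be approximated. We give a one-pass algorithm, using linearly many operations, whose team loss is at most twice the optimum in every delegation setting. The factor two is best possible: a smaller constant would carry over to Vertex Cover, for which every constant below two has recently been shown to be NP-hard. We then trace this barrier to statistical dependence between what the two agents observe. If the joint distribution of their observations is within a factor $\kappa$ of a product, then for arbitrary correct actions we find a $(1+\varepsilon)$-approximate delegate deterministically in time $2^{O(\kappa/\varepsilon)}\poly(n)$, where $n$ is the number of states. Finally, we show that under the Gap Exponential Time Hypothesis this exponent is optimal up to a constant factor.
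\end{abstract}

\section{Introduction}

An AI agent that acts on a person's behalf is only useful on the occasions when she chooses to use it. Consider an agent that places bids in online auctions. The user knows how much she wants an item, while the agent knows what similar items have sold for. If the user always bids on collectibles herself, then the agent's accuracy on collectibles is irrelevant, and its designer should trade that accuracy for better bids elsewhere. But changing the agent also changes when it is used. The designer must therefore choose the agent's behavior and its area of responsibility together.

\citet{greenwood2025} formalized this problem. In their model the human and the machine each see only the \textit{category} of a decision-making instance, and the human hands off the decision in those of her categories where the machine has the lower expected loss. They gave exact algorithms for two families of settings, and proved that finding an optimal delegate is NP-hard in general. This leaves a designer outside those families with no guarantee at all. Training the machine on all instances can be worse than the optimum by an unbounded factor, and so can retraining it on the instances where it is used (Section~\ref{sec:example}). We are led to ask: \textit{How close to the optimal delegate can an efficient designer get?}

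\subsection{Overview of results}

We answer this question with matching upper and lower bounds. Throughout, $n$ is the number of states of the world.
\begin{itemize}
\item We give a \textit{2-approximation for every delegation setting}. It makes a single pass over the machine's categories and uses $O(n)$ operations (Theorem~\ref{thm:greedy}). A slower, polynomial-time algorithm doubles only the human's share of the optimal loss (Theorem~\ref{thm:refined}).

\item We give an \textit{approximation scheme under bounded dependence}. If the joint distribution of human and machine categories is within a factor $\kappa$ of a product, a $(1+\varepsilon)$-approximate delegate can be found deterministically in time $2^{O(\kappa/\varepsilon)}\poly(n)$ (Theorem~\ref{thm:scheme}). Nothing is assumed about the correct actions. The case $\kappa=1$ already contains the hard instances of \citet{greenwood2025}.

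\item We strengthen their hardness theorem to the \textit{exact threshold}: in general, every constant factor below 2 is NP-hard (Theorem~\ref{thm:hard}). We prove an approximation-preserving reduction from \textsc{VertexCover} and apply the recent hardness theorem of \citet{openai2026}.

\item We show that the \textit{exponent $\kappa/\varepsilon$ is optimal} up to a constant factor under the Gap Exponential Time Hypothesis (Gap-ETH), even if one of the two parameters is held fixed (Theorem~\ref{thm:eth}).
\end{itemize}

Section~\ref{sec:model} reviews the model. Section~\ref{sec:results} states the results and sketches the arguments, and Section~\ref{sec:discussion} discusses extensions. Complete proofs are in Appendices~\ref{app:alg} and~\ref{app:hard}.

\subsection{Related work}

The closest work is that of \citet{greenwood2025}. Their exact algorithms apply when one agent observes only a constant number of features that the other does not, or when the categories are independent, the correct action is additive across the two agents' categories, and the probabilities have polynomial precision. Their hardness theorem concerns exact optimization. To our knowledge, neither a constant-factor approximation nor any constant-factor hardness was known for their problem. Optimizing a model for the cases in which it is used was proposed in other team structures by \citet{bansal2021} and \citet{de2020}.

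Our factor-two algorithms adapt ideas from \textsc{VertexCover}. The first spends budgets in the manner of \citet{baryehuda1981}; what we add is a balancing rule that chooses a real-valued action for many budgets at once. The second makes two copies of each variable, as in \citet{nemhauser1975} and \citet{hochbaum1993}. Approximating \textsc{VertexCover} was known to be NP-hard below $\sqrt2$ \citep{kms2023}, and hard below $2$ under the Unique Games Conjecture \citep{khotregev2008}. The preprint of \citet{openai2026} removes the conjecture.

When the categories are independent, delegation becomes a Euclidean clustering problem with one free center and a penalty for each discarded point. A close relative, with two clusters of prescribed sizes and one center fixed at the origin, has a polynomial-time approximation scheme \citep{dolgushev2015} but no fully polynomial one unless $\mathrm P=\mathrm{NP}$ \citep{kelmanov2016}. Our scheme follows the method of drawing a sample and trying all its subsets, developed for $k$-means \citep{inaba1994,kumar2010,jaiswal2014}, and uses truncated sampling probabilities like those of \citet{bhaskara2019}. For $k$-means, the best known exponent is $\tilde O(k/\varepsilon)$, and nearly matching conditional lower bounds were recently proved by \citet{cohenaddad2026} and \citet{karthik2026}. These results use one metric for all points, whereas with dependent categories each point weights the coordinates differently. Clustering with missing entries has weights of this kind, equal to zero or one; \citet{eiben2021} give a scheme when each point misses boundedly many entries and no point may be discarded.

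\section{Model}\label{sec:model}

We use the model of \citet{greenwood2025}. A \textit{state} is a vector $\x\in\{0,1\}^d$, and $n=2^d$. State $\x$ has probability $P(\x)$ and correct action $f^*(\x)\in\mathbb R$, and the loss of an action is its squared distance from $f^*(\x)$. The human sees the features in $I_H\subseteq[d]$ and the machine sees those in $I_M\subseteq[d]$. Together these data form a \textit{delegation setting}. Grouping states by the features the human sees gives the \textit{human categories} $C_1,\dots,C_h$, and grouping by those the machine sees gives the \textit{machine categories} $K_1,\dots,K_m$.

A \textit{delegate} is a vector $y\in\mathbb R^m$, where $y_j$ is the machine's action in $K_j$. In category $C_i$ the human either takes the action $\mu_i=\E[f^*\mid C_i]$ or hands off the decision. She hands it off exactly when the machine's expected loss given $C_i$ is strictly below her own. The resulting expected loss is the \textit{team loss} of $y$. A delegate is \textit{$\rho$-approximate} if its team loss is at most $\rho$ times the minimum.

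The input lists $P$ and $f^*$ as rational numbers. We write $\poly(n)$ for a fixed polynomial in $n$ and the bit length of the input.

\subsection{An illustrative example}\label{sec:example}

\citet{greenwood2025} study a natural iterative design: fit the machine to all states, observe where it is used, refit it to those categories, and repeat. The following example shows why a guarantee requires a different approach.

Let each agent see one of two independent features. The machine's feature is a fair coin, and $P(C_2)=1/(4S)$ for some $S\ge1$. The correct actions in $(K_1,K_2)$ are $(-1,1)$ within $C_1$ and $(S,-S)$ within $C_2$. Fitting all states gives the delegate $(-c,c)$ with $c=\frac34-\frac1{4S}$, which is used only in $C_1$. Refitting gives $(-1,1)$, which is again used only in $C_1$. The process stops with team loss $S/4$, while the delegate $(S,-S)$ has team loss less than $1$. The ratio is unbounded.

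\subsection{Reformulating the problem}

We view human categories as rows and machine categories as columns. Cell $(i,j)$ has \textit{weight} $p_{ij}=P(C_i\cap K_j)$ and \textit{value} $v_{ij}=\E[f^*\mid C_i\cap K_j]$. Conditional expectations on null events are set to zero. Define
\[
r_i=\sum_j p_{ij}(\mu_i-v_{ij})^2,\qquad
L_i(y)=\sum_j p_{ij}(y_j-v_{ij})^2,\qquad
F(y)=\sum_i\min\{r_i,L_i(y)\}.
\]
Each agent's action is constant on a cell, so the variance of $f^*$ within cells is paid no matter who acts. The team loss of $y$ is therefore $F(y)$ plus a nonnegative constant. Our algorithms approximate $\OPT=\min_yF(y)$, which gives the same factor for the team loss. In our hard instances each cell is a single state, so the constant is zero.

For a set $R$ of \textit{retained} rows, let
\[
\cost(R,y)=\sum_{i\notin R}r_i+\sum_{i\in R}L_i(y),
\]
so that $F(y)=\min_R\cost(R,y)$. Put $Q_j(R)=\sum_{i\in R}p_{ij}$ and $y^R_j=\sum_{i\in R}p_{ij}v_{ij}/Q_j(R)$, with $y^R_j=0$ if $Q_j(R)=0$. Expanding the squares gives
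\begin{equation}\label{eq:center}
\cost(R,y)=\cost(R,y^R)+\sum_jQ_j(R)\,(y_j-y_j^R)^2 .
\end{equation}
In particular $\OPT=\min_R\cost(R,y^R)$, which is the characterization of \citet{greenwood2025}.

\section{Approximability}\label{sec:results}

\subsection{Efficient algorithms}

Our first result makes no assumption on the delegation setting.

\begin{restatable}{theorem}{thmgreedy}\label{thm:greedy}
In every delegation setting, a $2$-approximate delegate can be found deterministically using $O(n)$ arithmetic operations, comparisons and square roots.
\end{restatable}

\begin{proof}[Proof sketch]
Give row $i$ a budget of $r_i$, and visit the columns in order. In each column, every row pays its machine loss or its remaining budget, whichever is smaller. We choose the action so that the rows wanting a lower action pay as much in total as the rows wanting a higher one. The payments sum to $F(y)$. Any other action is at least as bad for one of the two sides, so every delegate incurs at least half of the payments.
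\end{proof}

With more time we can avoid square roots, and confine the factor two to the categories that an optimal design leaves to the human.

\begin{restatable}{theorem}{thmrefined}\label{thm:refined}
In every delegation setting, one can find deterministically, with $\poly(n)$ bit operations, a rational delegate $y$ such that
\[
F(y)\le 2\sum_{i\notin R}r_i+\sum_{i\in R}L_i(z)\qquad\text{for all }R\subseteq[h]\text{ and }z\in\mathbb R^m .
\]
In particular, $F(y)\le2\,\OPT$.
\end{restatable}

\begin{proof}[Proof sketch]
Split $L_i$ into the loss from overshooting and the loss from undershooting, and truncate each part at $r_i$ separately. The new objective is submodular, and can be minimized exactly.
\end{proof}

To go below two, we restrict the distribution. For an integer $\kappa\ge1$, call $P$ \textit{$\kappa$-separable} if there are numbers $a_i,b_j\ge0$ with
\[
a_ib_j\le p_{ij}\le\kappa\,a_ib_j\qquad\text{whenever }C_i\cap K_j\neq\emptyset .
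\]
The $1$-separable distributions are the separable distributions of \citet{greenwood2025}, and include all distributions with independent features. The function $f^*$ remains arbitrary.

\begin{restatable}{theorem}{thmscheme}\label{thm:scheme}
Given $\varepsilon\in(0,1]$, $\kappa$, and a delegation setting with a $\kappa$-separable distribution, a $(1+\varepsilon)$-approximate delegate can be found deterministically in time $2^{O(\kappa/\varepsilon)}\poly(n)$.
\end{restatable}

\begin{proof}[Proof sketch]
Sort the rows by $r_i/a_i$. We show that some nearly optimal retained set $R$ makes up an $\Omega(\varepsilon)$ fraction, by weight, of a prefix of this order. This allows us to choose sampling probabilities under which $O(\kappa/\varepsilon)$ draws suffice to estimate $y^R$, counting the draws that fall outside $R$. We try every subset of the draws. The analysis needs only four-wise independence, so we can also try every outcome of the sampling.
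\end{proof}

\subsection{Intractability}

We now show that neither the factor $2$ nor the exponent $\kappa/\varepsilon$ can be improved.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Fix $\rho\ge1$ and $\xi>0$. If $\rho$-approximate delegates can be found in polynomial time, then \textsc{VertexCover} has a polynomial-time $\rho'$-approximation for every $\rho'>\rho$. Consequently, finding a $\rho$-approximate delegate is NP-hard for every $\rho<2$. Both statements hold even for settings in which $I_H$ and $I_M$ partition the features, every state has positive probability, and $P$ is $\kappa$-separable with $\kappa\le n^{\xi}$.
\end{restatable}

\begin{proof}[Proof sketch]
Rows are vertices, and the human loses one unit in each row that she handles. Each edge is a column in which its endpoints need different actions. The sets of rows that one delegate can serve are then the independent sets.
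\end{proof}

The first statement is unconditional. The second uses the theorem of \citet{openai2026}, quoted as Result~\ref{res:vc}. Without that preprint, the same reduction gives NP-hardness for $\rho<\sqrt2$, and hardness for $\rho<2$ under the Unique Games Conjecture.

Thus there is a polynomial-time approximation scheme when $\kappa=O(\log n)$, while the full barrier of two is present when $\kappa$ is any fixed power of $n$. Our last theorem shows that the running time of the scheme has the right form.

\begin{restatable}{theorem}{thmeth}\label{thm:eth}
Assume Gap-ETH. There are constants $c,\varepsilon_0>0$ such that no algorithm finds $(1+\varepsilon)$-approximate delegates for $\kappa$-separable distributions in time $2^{c\kappa/\varepsilon}\poly(n)$. This holds for each fixed $\kappa\ge1$ as $\varepsilon$ varies, and for each fixed rational $\varepsilon\in(0,\varepsilon_0]$ as $\kappa$ varies. Assuming only $\mathrm P\ne\mathrm{NP}$, no algorithm finds $(1+\varepsilon)$-approximate delegates in time $\poly(n,1/\varepsilon)$, even when $P$ is uniform.
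\end{restatable}

\begin{proof}[Proof sketch]
From a bounded-degree graph on $N$ vertices we build a setting in which the human alone loses $\Theta(\kappa N)$, before the weights are normalized. A constant gap in the density of the largest independent set changes $\OPT$ by $\Theta(\kappa^2)$. Accuracy $\varepsilon=\Theta(\kappa/N)$ detects this change.
\end{proof}

\section{Discussion}\label{sec:discussion}

Although optimal delegates are hard to find, delegates within a factor of two are easy to find. The worst-case cost of getting arbitrarily close to the optimum is governed by the dependence between the human's and the machine's information.

\subsection{Team loss and improvement over the human}

A designer might instead measure a delegate by its \textit{improvement} over the unaided human, $\sum_ir_i-F(y)$. The optimal delegates are the same, but approximation behaves very differently. The delegate that copies the row with the largest $r_i$ obtains at least a $1/h$ fraction of the best improvement, and little more is possible.

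\begin{restatable}{corollary}{corgain}\label{cor:gain}
For every fixed $\xi\in(0,1)$, it is NP-hard to find a delegate whose improvement is at least $h^{-(1-\xi)}$ times the maximum.
\end{restatable}

\subsection{Extensions}

\paragraph{Imperfect humans.} The proofs of Theorems~\ref{thm:greedy}--\ref{thm:scheme} never use that $\mu_i$ is the best action in $C_i$. They apply unchanged to a human who takes any known action in each category, provided she still delegates optimally.

\paragraph{Other categories and losses.} Theorems~\ref{thm:greedy} and~\ref{thm:refined} hold when the categories are arbitrary partitions of the states. The approximation guarantee in Theorem~\ref{thm:greedy} also uses very little about the squared loss. It is enough that the loss in each cell, after its minimum is subtracted, is continuous in the action, zero at $v_{ij}$, and nondecreasing as the action moves away from $v_{ij}$. This covers the absolute loss, for example. The algorithm then finds one root of a monotone function per column.

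\subsection{Further directions}

Our algorithms assume that the designer knows the delegation setting. It would be interesting to know whether the factor two can be reached by a designer who sees only the instances that are delegated. We have also assumed that the human delegates rationally, and the approximability of the problem for a human who is biased against the machine remains open.

\appendix

\section{Algorithm proofs}\label{app:alg}

\subsection{Proof of Theorem~\ref{thm:greedy}}

\thmgreedy*

\begin{proof}
Start with budgets $\beta_i=r_i$. For $j=1,\dots,m$, do the following.
\begin{enumerate}
\item Let $y_j$ be a zero of
\[
\phi_j(t)=\sum_i\sgn(t-v_{ij})\min\{\beta_i,\;p_{ij}(t-v_{ij})^2\}.
\]
\item Charge each row $c_{ij}=\min\{\beta_i,\,p_{ij}(y_j-v_{ij})^2\}$, and subtract $c_{ij}$ from $\beta_i$.
\end{enumerate}
The budgets stay nonnegative. The function $\phi_j$ is continuous, is at most zero at $\min_iv_{ij}$, and is at least zero at $\max_iv_{ij}$. So it has a zero.

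\paragraph{Part 1: the guarantee.}
By induction on $J$, we have $\sum_{j\le J}c_{ij}=\min\{r_i,\sum_{j\le J}p_{ij}(y_j-v_{ij})^2\}$. Therefore $\sum_jc_{ij}\le r_i$ and $F(y)=\sum_{i,j}c_{ij}$.

Let $z$ be any delegate. For every row $i$,
\begin{equation}\label{eq:row}
\min\{r_i,L_i(z)\}\ge\sum_j\min\{c_{ij},\,p_{ij}(z_j-v_{ij})^2\},
\end{equation}
since the right side is at most $r_i$ and at most $L_i(z)$.

Now fix a column $j$. Rows with $v_{ij}=y_j$ are charged nothing. Since $\phi_j(y_j)=0$, the rows with $v_{ij}<y_j$ and the rows with $v_{ij}>y_j$ each account for half of $\sum_ic_{ij}$. If $z_j\ge y_j$, every row of the first kind has $p_{ij}(z_j-v_{ij})^2\ge p_{ij}(y_j-v_{ij})^2\ge c_{ij}$. If $z_j\le y_j$, the same holds for every row of the second kind. In both cases,
\begin{equation}\label{eq:col}
\sum_i\min\{c_{ij},\,p_{ij}(z_j-v_{ij})^2\}\ge\frac12\sum_ic_{ij}.
\end{equation}
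Summing \eqref{eq:row} over rows and \eqref{eq:col} over columns gives $F(z)\ge F(y)/2$.

\paragraph{Part 2: the running time.}
At most $n$ cells have positive weight, and the others can be ignored. Their weights and values, and the numbers $r_i$, are computed with $O(n)$ operations. Suppose column $j$ has $n_j$ cells of positive weight. Each corresponding summand of $\phi_j$ is piecewise quadratic, with breakpoints $v_{ij}$ and $v_{ij}\pm\sqrt{\beta_i/p_{ij}}$.

We maintain an interval with $\phi_j\le0$ at its left end and $\phi_j\ge0$ at its right end, together with the list of breakpoints in its interior, counted with multiplicity. The summands with no breakpoint on the list are added up into a single quadratic. In time linear in the length of the list, we find its median \citep{blum1973}, evaluate $\phi_j$ there, and move one end of the interval to the median. This removes at least half of the list. When the list is empty, we solve one equation of degree at most two. The column takes $O(n_j+1)$ operations, so the total is $O(n+m)=O(n)$.
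\end{proof}

\subsection{Proof of Theorem~\ref{thm:refined}}

A function $\Phi$ is \textit{submodular} if $\Phi(w)+\Phi(w')\ge\Phi(w\wedge w')+\Phi(w\vee w')$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum.

\begin{result}[{\citealp[Chapter~10]{gls1988}}]\label{res:sfm}
A submodular function $\Phi:\{0,1\}^N\to\mathbb Q$ given by an evaluation oracle can be minimized in time polynomial in $N$ and a bound on the bit length of its values.
\end{result}

\thmrefined*

\begin{proof}
Write $(x)_+=\max\{x,0\}$ and split $L_i=L_i^++L_i^-$, where
\[
L_i^+(y)=\sum_jp_{ij}(y_j-v_{ij})_+^2,\qquad L_i^-(y)=\sum_jp_{ij}(v_{ij}-y_j)_+^2 .
\]
Let $\tilde F(y)=\sum_i\big(\min\{r_i,L_i^+(y)\}+\min\{r_i,L_i^-(y)\}\big)$. The $i$th summand is at least $\min\{r_i,L_i(y)\}$ and at most $\min\{2r_i,L_i(y)\}$. If $y$ minimizes $\tilde F$, then for all $R$ and $z$,
\[
F(y)\le\tilde F(y)\le\tilde F(z)\le2\sum_{i\notin R}r_i+\sum_{i\in R}L_i(z).
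\]

It remains to minimize $\tilde F$. For $w=(s,t)\in\{0,1\}^h\times\{0,1\}^h$, put
\[
\Psi(w,y)=\sum_i\Big(s_ir_i+(1-s_i)L_i^+(y)+(1-t_i)r_i+t_iL_i^-(y)\Big),\qquad\Phi(w)=\min_y\Psi(w,y).
\]
Then $\tilde F(y)=\min_w\Psi(w,y)$. For fixed $w$, the minimization over $y$ splits into one problem per column. Each is a convex piecewise quadratic in one variable, with rational coefficients and breakpoints $v_{ij}$, and has a minimizer between the smallest and largest breakpoints. By examining each piece we compute $\Phi(w)$ and a rational minimizer in polynomial time.

The terms $(1-s_i)(y_j-v_{ij})_+^2$ and $t_i(v_{ij}-y_j)_+^2$ are submodular, because in each of them the effect of raising the binary variable is nonincreasing in $y_j$. The other terms of $\Psi$ depend on one variable each. Hence $\Psi$ is submodular in $(w,y)$. As in \citet{topkis1978}, this passes to $\Phi$: if $y$ and $y'$ attain $\Phi(w)$ and $\Phi(w')$, then
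\[
\Phi(w)+\Phi(w')\ge\Psi(w\wedge w',y\wedge y')+\Psi(w\vee w',y\vee y')\ge\Phi(w\wedge w')+\Phi(w\vee w').
\]
We minimize $\Phi$ using Result~\ref{res:sfm}. The corresponding $y$ minimizes $\tilde F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scheme}}

\thmscheme*

We begin with some simplifications. Group the rows and columns into blocks according to the values of the shared features $I_H\cap I_M$. Then $C_i\cap K_j\ne\emptyset$ exactly when $i$ and $j$ are in the same block. So $F$ is a sum of independent problems, and it is enough to treat one block.

Delete the rows with $r_i=0$, and then the columns of zero weight; neither affects $F$. If nothing remains, every delegate is optimal. Otherwise all remaining $a_i$, $b_j$ and $p_{ij}$ are positive. Suitable $a_i$ and $b_j$ need not be given. The conditions $a_i\le p_{ij}b_j^{-1}$ and $b_j^{-1}\le(\kappa/p_{ij})a_i$ are difference constraints in multiplicative form, so the Bellman--Ford algorithm finds a positive rational solution in polynomial time.

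Order the rows so that $r_1/a_1\ge\dots\ge r_h/a_h$. Write $a(S)=\sum_{i\in S}a_i$ and $\eta=\varepsilon/3$. An optimal retained set may have too little weight to be found by sampling. The next lemma provides a substitute.

\begin{lem}\label{lem:prefix}
There are $u\in\{0,\dots,h\}$ and $R\subseteq[u]$ such that
\begin{enumerate}
\item[(i)] $\cost(R,y^R)\le\OPT/(1-\eta)$;
\item[(ii)] $L_i(y^R)\le r_i$ for every $i\in R$;
\item[(iii)] $a(R)\ge\eta\,a([u])$.
\end{enumerate}
\end{lem}

\begin{proof}
Minimize
\[
\Gamma(u,R,y)=\cost(R,y)-\eta\sum_{i>u}r_i
\]
over all $u$, all $R\subseteq[u]$ and all $y$. By \eqref{eq:center}, there is a minimizer with $y=y^R$. The choice $u=h$ shows that the minimum is at most $\OPT$. Also $\Gamma(u,R,y)\ge(1-\eta)\cost(R,y)$, which gives (i). Removing $i$ from $R$ changes $\Gamma$ by $r_i-L_i(y)$, which gives (ii).

For (iii), take $1\le l\le u$, and replace $(u,R,y)$ by $(l-1,R\cap[l-1],y)$. This cannot decrease $\Gamma$, so
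\[
0\le\sum_{i=l}^u\Big((\mathbf 1_R(i)-\eta)\,r_i-\mathbf 1_R(i)L_i(y)\Big)\le\sum_{i=l}^u(\mathbf 1_R(i)-\eta)\,r_i .
\]
Let $\theta_0=0$ and $\theta_i=a_i/r_i$; this sequence is nondecreasing. Multiplying the last inequality by $\theta_l-\theta_{l-1}$ and summing over $l$ gives $\sum_{i\le u}(\mathbf 1_R(i)-\eta)\,a_i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
We describe a list of candidate delegates, and then show that one of them is good.

\paragraph{Part 1: the algorithm.}
Compute a delegate $y'$ by Theorem~\ref{thm:refined}. If $F(y')=0$, return it. Otherwise put $B=2F(y')$, so that $0<2\,\OPT\le B\le4\,\OPT$. Let $k=\lceil200\kappa/\eta\rceil$, and let $q$ be the least power of two with $q\ge\max\{4h,k\}$. Fix $k$ distinct points of the field $\mathbb F_q$.

For every $u\in[h]$, and every $A=2^{-e}a([u])$ with $e$ an integer and $1\le2^e\le1/\eta$, do the following.
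\begin{enumerate}
\item For $i\le u$, set
\[
w_i=\min\Big\{\frac{a_i}{A},\frac{r_i}{B}\Big\}+\frac{a_i}{a([u])}.
\]
If $\sum_{i\le u}w_i>3$, skip this pair $(u,A)$.
\item For each $i\le u$, give the label $i$ to $\lceil qw_i/4\rceil$ elements of $\mathbb F_q$, and leave the rest blank. This uses at most $3q/4+h\le q$ elements. Let $\pi_i\ge w_i/4$ be the fraction of elements labeled $i$.
\item For every polynomial of degree at most three over $\mathbb F_q$, let $i_1,\dots,i_k$ be the labels of its values at the $k$ fixed points. For every nonempty set $T\subseteq[k]$ of positions that are not blank, form the candidate
\[
\hat y_j=\frac{\sum_{s\in T}p_{i_sj}\,v_{i_sj}/\pi_{i_s}}{\sum_{s\in T}p_{i_sj}/\pi_{i_s}}\qquad(j\in[m]).
\]
\end{enumerate}
Return the delegate with the least value of $F$ among $y'$ and the candidates. There are at most $h(1+\log_2(1/\eta))q^42^k$ candidates, so the running time is $2^{O(\kappa/\varepsilon)}\poly(n)$.

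\paragraph{Part 2: the right choices.}
Take $u$ and $R$ from Lemma~\ref{lem:prefix}, and write $y=y^R$ and $\bar a=a(R)$. If $R$ is empty, every delegate $z$ has $F(z)\le\sum_ir_i\le\OPT/(1-\eta)$, and we are done. Otherwise, by (iii), the algorithm tries a value $A$ with $\bar a\le A<2\bar a$. By (i), $\cost(R,y)\le B$. Thus
\[
\sum_{i\le u}w_i\le\frac{\bar a}{A}+\frac{\sum_{i\notin R}r_i}{B}+1\le3,
\]
and this pair $(u,A)$ is not skipped.

Choose the polynomial uniformly at random. Then $i_1,\dots,i_k$ are four-wise independent, and $\Pr[i_s=i]=\pi_i$. Take $T=\{s:i_s\in R\}$. For $i\in R$, property (iii) gives
\begin{equation}\label{eq:small}
\frac{a_i}{k\pi_i}\le\frac{4a([u])}{k}\le\frac{4\bar a}{\eta k}\le\frac{\bar a}{50\kappa}.
\end{equation}
The random variable $\hat a=\sum_{s\in T}a_{i_s}/(k\pi_{i_s})$ has mean $\bar a$. By \eqref{eq:small}, its variance is at most $\bar a^2/50$. By Chebyshev's inequality, the event $\mathcal G=\{\hat a\ge\bar a/2\}$ fails with probability at most $0.08$. On $\mathcal G$ the set $T$ is nonempty, so it defines a candidate $\hat y$.

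\paragraph{Part 3: the error in one column.}
Fix $j$. Write $Q=Q_j(R)$ and $g=\bar ab_j$, so that $g\le Q$. For $s\in T$ let
\[
Y_s=\frac{p_{i_sj}}{k\pi_{i_s}},\qquad X_s=Y_s\,(v_{i_sj}-y_j),
\]
and for $s\notin T$ let $X_s=Y_s=0$. Then $\E Y_s=Q/k$. Since $y_j$ is the weighted mean of column $j$ over $R$, we also have $\E X_s=0$. Define
\[
D_s=Y_s-\frac Qk,\qquad X=\sum_sX_s,\qquad D=\sum_sD_s,\qquad
V=\sum_s\E X_s^2=\sum_{i\in R}\frac{p_{ij}^2(v_{ij}-y_j)^2}{k\pi_i}.
\]
Note that $\E X^2=V$. By \eqref{eq:small} and $p_{ij}\le\kappa a_ib_j$, we have $0\le Y_s\le M$, where $M=g/50$. Hence $|D_s|\le M$ and $\sum_s\E D_s^2\le MQ$.

In the expansion of $\E[X^2D^2]$, every term in which some index occurs exactly once is zero, by four-wise independence. Therefore
\begin{align*}
\E[X^2D^2]&=\sum_s\E[X_s^2D_s^2]+\sum_{s\ne t}\E X_s^2\,\E D_t^2+2\sum_{s\ne t}\E[X_sD_s]\,\E[X_tD_t]\\
&\le M^2V+MQV+2MQV\;\le\;4MQV,
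\end{align*}
where the third sum is bounded by the Cauchy--Schwarz inequality.

On $\mathcal G$ we have $Q+D=\sum_sY_s\ge b_j\hat a\ge g/2$, and $\hat y_j-y_j=X/(Q+D)$. So on $\mathcal G$,
\[
Q(\hat y_j-y_j)^2=\frac{X^2}{Q}\Big(1-\frac{D}{Q+D}\Big)^2\le W_j,
\qquad\text{where }W_j=\frac{X^2}{Q}\Big(2+\frac{8D^2}{g^2}\Big).
\]
The variable $W_j$ is defined and nonnegative for every outcome. Its unconditional expectation satisfies
\begin{equation}\label{eq:W}
\E W_j\le\frac{2V}{Q}+\frac{32MV}{g^2}\le\frac{3V}{g}\le\frac{3\kappa}{k}\sum_{i\in R}\frac{a_i}{\bar a\pi_i}\,p_{ij}(v_{ij}-y_j)^2 .
\end{equation}
The last step uses $p_{ij}\le\kappa a_ib_j$ once more.

\paragraph{Part 4: the total error.}
From $\pi_i\ge\frac14\min\{a_i/A,r_i/B\}$ and $A<2\bar a$, we get
\[
\frac{a_i}{\bar a\pi_i}\le4\Big(2+\frac{a_iB}{\bar ar_i}\Big).
\]
Sum \eqref{eq:W} over $j$, and apply (ii) and $\cost(R,y)\le B$:
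\[
\E\sum_jW_j\le\frac{12\kappa}{k}\Big(2\sum_{i\in R}L_i(y)+B\sum_{i\in R}\frac{a_i}{\bar a}\cdot\frac{L_i(y)}{r_i}\Big)\le\frac{36\kappa B}{k}\le0.72\,\eta\,\OPT .
\]
By Markov's inequality, $\sum_jW_j>\eta\,\OPT$ has probability at most $0.72$. Since $0.72+0.08<1$, there is a polynomial for which $\mathcal G$ holds and $\sum_jW_j\le\eta\,\OPT$. By \eqref{eq:center} and (i), its candidate satisfies
\[
F(\hat y)\le\cost(R,\hat y)\le\Big(\frac1{1-\eta}+\eta\Big)\OPT\le(1+\varepsilon)\,\OPT.\qedhere
\]
\end{proof}

\section{Intractability proofs}\label{app:hard}

Both reductions produce a table of values and positive weights whose dimensions $h$ and $m$ are powers of two. Such a table is a delegation setting with $n=hm$: the human sees the $\log_2h$ bits of the row index, the machine sees the $\log_2m$ bits of the column index, and $P$ is proportional to the weights. Normalizing multiplies all losses by the same number, so we work with the unnormalized weights. If the largest weight is at most $\kappa$ times the smallest, then $P$ is $\kappa$-separable.

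For a graph $G$ on $[N]$, let $\alpha(G)$ be the size of a largest independent set, and let $\tau(G)=N-\alpha(G)$ be the size of a smallest vertex cover.

\subsection{Proofs of Theorem~\ref{thm:hard} and Corollary~\ref{cor:gain}}

\begin{result}[\citealp{openai2026}]\label{res:vc}
For every fixed $1\le\rho<2$, it is NP-hard to approximate \textsc{VertexCover} within a factor $\rho$ on simple unweighted graphs.
\end{result}

\thmhard*

\begin{proof}
Let $G$ be a graph on $[N]$ with at least one edge. Create a row for each vertex, a column for each edge, and two private columns for each vertex. Add further columns until their number $m$ is a power of two. Put $\zeta=1/(mN^4)$, and fill row $i$ as follows.
\begin{itemize}
\item Its two private columns have values $i-1$ and $i+1$, each with weight $1/2$.
\item The column of each edge containing $i$ has value $i$ and weight $4$.
\item Every other column has value $i$ and weight $\zeta$.
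\end{itemize}
Then $\mu_i=i$ and $r_i=1$. Add rows with all values $0$ and all weights $\zeta$ until $h$ is a power of two. These rows have $r_i=0$, so they do not affect $F$. The distribution is $\kappa$-separable with $\kappa=4/\zeta=O(N^6)$, and by adding polynomially many more such rows we can ensure $\kappa\le n^\xi$.

Given a delegate $y$, let $J(y)=\{i\in[N]:L_i(y)<1\}$. For each edge $e$, the action $y_e$ is at distance at least $1/2$ from one of the two endpoints of $e$, viewed as integers. That endpoint $i$ has $L_i(y)\ge4\cdot(1/2)^2=1$. Hence
\begin{equation}\label{eq:sound}
J(y)\text{ is independent},\qquad\text{and}\qquad F(y)\ge N-|J(y)|.
\end{equation}

Conversely, let $J$ be a largest independent set. For each $i\in J$, set $y$ equal to $i-1$ and $i+1$ on the respective private columns of $i$, and equal to $i$ on the edges containing $i$. No column is set twice, since $J$ is independent. Set all other actions to $0$. A row $i\in J$ then has errors only in cells of weight $\zeta$, and each error is at most $N$. So $L_i(y)\le\zeta mN^2=1/N^2$. Every other vertex contributes at most $1$ to $F(y)$, and therefore
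\begin{equation}\label{eq:complete}
\OPT\le\tau(G)+1/N.
\end{equation}

If $y$ is $\rho$-approximate, then by \eqref{eq:sound} and \eqref{eq:complete} the set $[N]\setminus J(y)$ is a vertex cover of size at most $\rho(1+1/N)\tau(G)$. This is at most $\rho'\tau(G)$ once $N$ exceeds a constant, and smaller graphs can be solved exactly. When $\rho<2$, we choose $\rho'\in(\rho,2)$ and apply Result~\ref{res:vc}.
\end{proof}

\corgain*

\begin{proof}
Use the same construction with the least padding, so that $h<2N$. By \eqref{eq:sound}, the improvement $N-F(y)$ is at most $|J(y)|$. By \eqref{eq:complete}, the maximum improvement is at least $\alpha(G)-1/N\ge\alpha(G)/2$. A delegate as in the statement would thus give an independent set of size at least $\alpha(G)/(4N^{1-\xi})$. This is NP-hard, because approximating the largest independent set within $N^{1-\xi'}$ is NP-hard for every fixed $\xi'>0$ \citep{zuckerman2007}.
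\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}

Gap-ETH \citep{dinur2016,manurangsi2017} asserts that, for some $\delta>0$, no algorithm running in time $O(2^{\delta\nu})$ distinguishes satisfiable 3-CNF formulas with $\nu$ variables and $O(\nu)$ clauses from those in which every assignment violates at least a $\delta$ fraction of the clauses. The gap-preserving reductions of \citet{py1991}, from \textsc{Max3SAT} to its bounded-occurrence version and then to bounded-degree independent set, have linear size. They give the following standard consequence.

\begin{result}\label{res:eth}
Under Gap-ETH, there are an integer $\Delta\ge1$ and rationals $\gamma,c_1\in(0,1)$ with the following property. No algorithm running in time $O(2^{c_1N})$, given an $N$-vertex graph $G$ of maximum degree at most $\Delta$ and an integer $t$, distinguishes $\alpha(G)\ge t$ from $\alpha(G)\le t-\gamma N$.
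\end{result}

We may assume that $N$ is a power of four: add isolated vertices, increase $t$ accordingly, and divide $\gamma$ and $c_1$ by four. We may also assume $t\ge\gamma N$, since otherwise the second case cannot occur.

The next construction takes its edge columns and their negated copies from the hardness proof of \citet{greenwood2025}. We add a common column, which rewards large retained sets, and unequal weights, which magnify the gap.

\begin{lem}\label{lem:gadget}
Let $G$ have $N$ vertices and maximum degree at most $\Delta\le N$, where $N$ is a power of four, and let $\kappa\ge1$ be an integer. In polynomial time one can build a table with all weights in $\{1,\kappa\}$ such that $H:=\sum_ir_i=2\kappa(\Delta N+\kappa)$ and
\[
0\le\OPT-\Big[H-2\kappa^2\Big(\Delta+\frac{\alpha(G)}N\Big)\Big]\le\frac{4\Delta\kappa^2(\kappa-1)}{\alpha(G)}.
\]
\end{lem}

\begin{proof}
The rows are the vertices. Create the following columns, in which every cell not mentioned has value $0$ and weight $1$.
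\begin{itemize}
\item For each edge, a column with value $1$ at one endpoint and $-1$ at the other, both with weight $\kappa$.
\item For each vertex $i$, exactly $\Delta-\deg(i)$ private columns with value $1$ and weight $\kappa$ in row $i$.
\item One common column, with value $\kappa/\sqrt N$ and weight $1$ in every row.
\end{itemize}
Add zero columns to reach a power of two. Then append a copy of every column, with the same weights and negated values. Every row now has $\mu_i=0$, so $r_i=\sum_jp_{ij}v_{ij}^2=2(\kappa\Delta+\kappa^2/N)$. This gives the stated value of $H$.

The empty retained set has cost $H$. For a nonempty set $R$, let $S_j=\sum_{i\in R}p_{ij}v_{ij}$. Since $\cost(R,0)=H$, equation \eqref{eq:center} gives
\[
H-\cost(R,y^R)=\sum_j\frac{S_j^2}{Q_j(R)}.
\]
Let $e(R)$ be the number of edges inside $R$. Over one copy of the edge and private columns, $\sum_jS_j^2=\kappa^2(\Delta|R|-2e(R))$. In each of these columns, $|R|\le Q_j(R)\le|R|+2(\kappa-1)$. Each copy of the common column contributes $S_j^2/Q_j(R)=\kappa^2|R|/N$.

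Deleting one endpoint of each edge inside $R$ leaves an independent set, so $|R|-e(R)\le\alpha(G)$. It follows that
\[
H-\cost(R,y^R)\le2\kappa^2\Big(\Delta-\frac{2e(R)}{|R|}+\frac{|R|}N\Big)\le2\kappa^2\Big(\Delta+\frac{|R|-e(R)}N\Big)\le2\kappa^2\Big(\Delta+\frac{\alpha(G)}N\Big).
\]
This proves the first inequality. For the second, let $R$ be an independent set of size $\alpha=\alpha(G)$. Then
\[
H-\cost(R,y^R)\ge2\kappa^2\Big(\frac{\Delta\alpha}{\alpha+2(\kappa-1)}+\frac\alpha N\Big)\ge2\kappa^2\Big(\Delta+\frac\alpha N-\frac{2\Delta(\kappa-1)}{\alpha}\Big).\qedhere
\]
\end{proof}

\thmeth*

\begin{proof}
Take $\Delta,\gamma,c_1$ from Result~\ref{res:eth}, and set
\[
\Lambda=\frac{3(\Delta+1)}{\gamma},\qquad\varepsilon_0=\frac{\gamma^2}{8\Delta\Lambda},\qquad c=\frac{c_1}{4\Lambda}.
\]
Given an instance $(G,t)$ with $N$ sufficiently large, choose any $\kappa$ and $\varepsilon$ such that
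\[
\varepsilon\le\varepsilon_0\qquad\text{and}\qquad\Lambda N\le\kappa/\varepsilon\le2\Lambda N.
\]
If $\kappa$ is fixed, we can take $\varepsilon=\kappa/(\Lambda N)$. If $\varepsilon$ is fixed, we can take $\kappa=\lceil\varepsilon\Lambda N\rceil$. Build the table of Lemma~\ref{lem:gadget}. Our choices give
\[
\kappa\le\frac{\gamma^2N}{4\Delta}\le N,\qquad\varepsilon H\le\frac{\kappa}{\Lambda N}\cdot2\kappa(\Delta+1)N<\gamma\kappa^2 .
\]

Let $\Theta=H-2\kappa^2(\Delta+t/N-\gamma)$, and let $y$ be a $(1+\varepsilon)$-approximate delegate. If $\alpha(G)\le t-\gamma N$, the lemma gives $F(y)\ge\OPT\ge\Theta$. If $\alpha(G)\ge t\ge\gamma N$, it gives
\[
\OPT\le\Theta-2\gamma\kappa^2+\frac{4\Delta\kappa^3}{\gamma N}\le\Theta-\gamma\kappa^2 .
\]
Since $\OPT\le H$, we then have $F(y)\le\OPT+\varepsilon H<\Theta$. Comparing $F(y)$ with $\Theta$ therefore distinguishes the two cases. An algorithm as in the statement would do so in time $2^{2c\Lambda N}\poly(N)=O(2^{c_1N})$, contradicting Result~\ref{res:eth}.

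For the last claim, take an arbitrary graph, padded so that $N$ is a power of four, and apply Lemma~\ref{lem:gadget} with $\kappa=1$ and $\Delta=N$. The distribution is uniform, and $\OPT=H-2(N+\alpha(G)/N)$ exactly. With $\varepsilon=1/(NH)$, a $(1+\varepsilon)$-approximate delegate satisfies $\OPT\le F(y)\le\OPT+1/N$. This determines $\alpha(G)$, which is NP-hard to compute.
\end{proof}

\end{document}
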